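\documentclass[10pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of the stability criterion for spanning tree degree enumerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cherkashin, Petrov and Prozorov proved that the distance-hereditary graphs are exactly the connected graphs with a real stable spanning tree degree enumerator. We give a short proof, with no case analysis, that quotes only the matrix-tree theorem and Newton's inequalities.
\end{abstract}

\section{Introduction}

Write $\mathbb{H}$ for the set of complex numbers with positive imaginary part. A real polynomial in $n$ variables is \textit{real stable} when it has no zero in $\mathbb{H}^n$. For $n=1$ this means that all roots are real, and then the coefficients obey the following weak form of Newton's inequalities~\cite[Section~2.22]{HLP}.

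\begin{proposition}[Newton]
\label{pr:newton}
If a polynomial $c_0+c_1z+\dots+c_dz^d$ of degree $d$ with non-negative coefficients has only real roots, then $c_j^2\geq c_{j-1}c_{j+1}$ for $0<j<d$.
\end{proposition}

Throughout, $G=(V,E)$ is a finite simple connected graph with $n\geq 2$ vertices. We write $N(u)$ for the set of neighbors of $u$, $G[U]$ for the subgraph induced on $U$, and $\mathcal{T}(G)$ for the set of spanning trees. The \textit{spanning tree degree enumerator}
\[
P_G(x)=\sum_{T\in\mathcal{T}(G)}\prod_{v\in V}x_v^{\deg_T(v)-1}
\]
is homogeneous of degree $n-2$. Like other weighted counts of trees, it is given by a determinant.

\begin{proposition}[Matrix-tree theorem~\cite{Kirchhoff}]
\label{pr:kirchhoff}
Assign a complex number $y_{uv}=y_{vu}$ to each edge $uv$, and define a matrix $L$ by its action on functions $f\colon V\to\mathbb{C}$:
\[
(Lf)(u)=\sum_{v\in N(u)}y_{uv}\bigl(f(u)-f(v)\bigr).
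\]
For any vertex $r$, deleting the row and the column of $r$ from $L$ leaves a matrix with determinant $\sum_{T\in\mathcal{T}(G)}\prod_{e\in E(T)}y_e$.
\end{proposition}

The graph $G$ is \textit{stable} if $P_G$ is real stable. It is \textit{distance-hereditary}~\cite{Howorka} if all its connected induced subgraphs preserve distances; clearly these subgraphs are then distance-hereditary too. Our aim is to reprove the following result.

\begin{theorem}[Cherkashin--Petrov--Prozorov~\cite{CPP}]
\label{th:main}
A finite simple connected graph is stable if and only if it is distance-hereditary.
\end{theorem}

The original proof rests on two theorems of Bandelt and Mulder~\cite{BM}. The first builds every distance-hereditary graph by adding twins and pendant vertices, and $P_G$ is computed along this construction. The second lists the forbidden induced subgraphs: long cycles, the gem, the house and the domino. These are shown to be unstable one at a time, and stability is shown to pass to connected induced subgraphs. Later, Cherkashin and Prozorov unified the computations for twins and pendant vertices in a product formula for the split composition of two graphs~\cite{CP}, and extended the criterion to weighted graphs~\cite{PC}. Both papers still rely on the Bandelt--Mulder descriptions.

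We use neither description, and we need no product formula for $P_G$. Each of the two parts of the proof starts from the definition of a distance-hereditary graph.

\paragraph{Distance-hereditary graphs are stable.}
By Lemma~\ref{lm:kernel}, a zero $x\in\mathbb{H}^V$ of $P_G$ yields a non-constant function on $V$ that is harmonic with respect to the weights $x$. By Lemma~\ref{lm:constant}, a distance-hereditary graph carries no such function.

Ruling out zeros through the kernel of the Laplacian is the electrical argument familiar from the edge version of the polynomial, see~\cite{COSW}. The matrix-tree theorem was used to compute $P_G$ for some subclasses of distance-hereditary graphs in~\cite{KS,GKLS}. The merging of vertices in Lemma~\ref{lm:constant} is the counterpart, for harmonic functions, of the product formula in~\cite{CP}.

\paragraph{Stable graphs are distance-hereditary.}
Call an induced path a \textit{detour} if it has at least three edges and its ends have a common neighbor in $G$. By Lemma~\ref{lm:detour}, a graph that is not distance-hereditary contains a detour. By Lemma~\ref{lm:exchange}, a graph with a detour is not stable.

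The substitution in Lemma~\ref{lm:exchange} is suggested by the known restrictions on supports and initial forms of stable polynomials~\cite{COSW,Branden,RVY}, although we do not use those results. The graph-theoretic Lemmas~\ref{lm:separator} and~\ref{lm:detour} are variants of standard facts (compare~\cite{Howorka,BM}). We claim no novelty for them and prove both in full.

\section{Lemmas for the first part of the proof of Theorem~\ref{th:main}}

Given $x\in\mathbb{C}^V$, put $x(U)=\sum_{u\in U}x_u$. We call the weights $x$ \textit{admissible} if $x(U)\neq0$ for all non-empty $U\subset V$. Every $x\in\mathbb{H}^V$ is admissible. For admissible weights, a function $f\colon V\to\mathbb{C}$ has a mean value
\[
f_U=\frac{1}{x(U)}\sum_{u\in U}x_uf(u)
\]
on each non-empty set $U$. We say that $f$ is \textit{harmonic at $u$} if
\begin{equation}
\label{eq:harmonic}
\sum_{v\in N(u)}x_v\bigl(f(u)-f(v)\bigr)=0,
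\end{equation}
and \textit{harmonic} if this holds for all $u$. For any $f$, multiplying the left side of~\eqref{eq:harmonic} by $x_u$ and summing over $u$ gives zero, because the two terms of each edge cancel. Hence \textit{a function that is harmonic at all vertices but possibly one is harmonic}.

\begin{lemma}[Kernel]
\label{lm:kernel}
If $x$ is admissible and $P_G(x)=0$, then there is a non-constant harmonic function on $G$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pr:kirchhoff} with $y_{uv}=x_ux_v$. The determinant equals $P_G(x)\prod_v x_v=0$, so there is a non-zero function $f$ with $f(r)=0$ and $(Lf)(u)=0$ for all $u\neq r$. It is non-constant. It is harmonic at every $u\neq r$, and hence everywhere.
\end{proof}

\begin{lemma}[Separator]
\label{lm:separator}
Let $u,v$ be distinct non-adjacent vertices of a distance-hereditary graph $G$. Let $S\subset V\setminus\{u,v\}$ be an inclusion-minimal set separating $u$ from $v$, and let $A$ be the vertex set of the component of $G-S$ containing $u$. Then every vertex of $S$ has a neighbor in $A$, and every vertex of $A$ is adjacent to all of $S$ or to none of it.
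\end{lemma}

\begin{proof}
Let $B$ be the vertex set of the component containing $v$. By minimality, each $s\in S$ lies on a path from $u$ to $v$ that avoids the rest of $S$, so $s$ has neighbors in both $A$ and $B$.

Suppose that $a\in A$ has a neighbor in $S$. This neighbor is adjacent to some $b\in B$, so $a$ and $b$ are at distance $2$. For any $s\in S$ the graph $G[A\cup\{s\}\cup B]$ is connected, and therefore contains a common neighbor of $a$ and $b$. No edge joins $A$ to $B$, so this common neighbor is $s$.
\end{proof}

\begin{lemma}[Merging]
\label{lm:constant}
On a distance-hereditary graph with admissible weights, every harmonic function $f$ is constant.
\end{lemma}

\begin{proof}
Assume that the lemma holds for all graphs with fewer vertices. We first show that $f(u)=f(v)$ for any two distinct non-adjacent vertices $u,v$.

Take $S$ and $A$ as in Lemma~\ref{lm:separator}. Since $G$ is connected, we can pick $s\in S$. The graph $G'=G[A\cup\{s\}]$ is connected, hence distance-hereditary, and it omits $v$. Keep the weights and the values of $f$ on $A$, and give $s$ the weight $x(S)$ and the value $f_S$. The new weights are admissible, since each of their subset sums is a subset sum of the old ones. Each $a\in A$ is adjacent to all of $S$ or to none of it, and
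\[
\sum_{t\in S}x_t\bigl(f(a)-f(t)\bigr)=x(S)\bigl(f(a)-f_S\bigr).
\]
So the new function on $G'$ is harmonic at every vertex of $A$. It is therefore harmonic, and by induction constant. Thus $f(u)=f_S$. Exchanging $u$ and $v$, with the same $S$, gives $f(v)=f_S$, as required.

Consequently, for any vertex $u$ the sum in~\eqref{eq:harmonic} may be extended to all of $V$:
\[
0=\sum_{v\in V}x_v\bigl(f(u)-f(v)\bigr)=x(V)\bigl(f(u)-f_V\bigr).
\]
Hence $f$ is identically equal to $f_V$. (For complete graphs only this last step is needed, which also provides the base of the induction.)
\end{proof}

\section{Lemmas for the second part of the proof of Theorem~\ref{th:main}}

\begin{lemma}[Detour]
\label{lm:detour}
If $G$ is not distance-hereditary, then it contains a detour.
\end{lemma}

\begin{proof}
Choose an inclusion-maximal set $U$ for which $G[U]$ is connected and does not preserve distances. Then $U\neq V$, so some $w\notin U$ has a neighbor in $U$. By maximality $G[U\cup\{w\}]$ preserves distances, so some two vertices of $U$ are closer in $G[U\cup\{w\}]$ than in $G[U]$. A shortest path between them in $G[U\cup\{w\}]$ contains a segment $a,w,b$. The distance from $a$ to $b$ in $G[U]$ is at least $3$, for otherwise we could reroute this segment inside $U$ without making the path longer. So a shortest path from $a$ to $b$ in $G[U]$ is a detour.
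\end{proof}

\begin{lemma}[Exchange]
\label{lm:exchange}
If $G$ contains a detour, then it is not stable.
\end{lemma}

\begin{proof}
Let $\Pi$ be a detour with ends $a,b$ and set of inner vertices $I$. Let $w$ be a common neighbor of $a$ and $b$; it lies outside $\Pi$, since $\Pi$ is induced and has at least three edges. Define $h=1$ on $\{a,b\}$, $h=0$ on $I$, and $h=-1$ on all other vertices. For a spanning tree $T$ put
\[
h(T)=\sum_{v\in V}h(v)\bigl(\deg_T(v)-1\bigr),\qquad k(T)=\sum_{v\in I}\bigl(\deg_T(v)-1\bigr).
\]
The numbers $\deg_T(v)-1$ add up to $n-2$, and each of them enters $h(T)+k(T)$ with coefficient $\pm1$. Hence
\begin{equation}
\label{eq:parity}
h(T)+k(T)\equiv n \pmod 2.
\end{equation}

Give each edge $uv$ the weight $h(u)+h(v)$. Up to an additive constant, $h(T)$ is the total weight of $T$. The edges of the path $F=\Pi+aw$ have non-negative weights. All other edges have non-positive weights, because $\Pi$ is induced. So some spanning tree $T_1$ of maximum weight contains $F$: a missing edge of $F$ can always be inserted without loss, by deleting an edge outside $F$ from the cycle it creates.

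Since $\Pi$ has at least three edges, it has an edge $e$ with both ends in $I$. This edge lies on the cycle $F+bw$, so $T_2=T_1+bw-e$ is again a spanning tree. Both $e$ and $bw$ have weight $0$. Thus, writing $m=\max_T h(T)$ and $j=k(T_1)-1$, we have
\[
h(T_1)=h(T_2)=m,\qquad k(T_1)=j+1,\qquad k(T_2)=j-1.
\]

Now fix a real $\lambda>|\mathcal{T}(G)|$. Substitute $x_v=z$ for $v\in I$ and $x_v=\lambda^{h(v)}$ for $v\notin I$. This turns $P_G$ into
\[
p(z)=\sum_{T\in\mathcal{T}(G)}\lambda^{h(T)}z^{k(T)}=\sum_\ell c_\ell z^\ell.
\]
The trees $T_1$ and $T_2$ give $c_{j+1}\geq\lambda^m$ and $c_{j-1}\geq\lambda^m$. By~\eqref{eq:parity}, a tree with $k(T)=j$ has $h(T)\neq m$, so $c_j\leq|\mathcal{T}(G)|\,\lambda^{m-1}<\lambda^m$. Therefore $c_j^2<c_{j-1}c_{j+1}$. By Proposition~\ref{pr:newton} the real polynomial $p$ has a non-real root, and hence a root in $\mathbb{H}$.

We have found a zero of $P_G$ each of whose coordinates is positive or lies in $\mathbb{H}$. Multiplying it by $\exp(i\theta)$ with a small $\theta>0$ moves it into $\mathbb{H}^V$, and it remains a zero because $P_G$ is homogeneous.
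\end{proof}

For example, if $G$ is the $5$-cycle, then $p(z)=2\lambda z^2+2z+\lambda$.

\section{Discussion}

\subsection{Byproduct results}

\paragraph{Linear factors.}
It was observed in~\cite{CPP} that for a distance-hereditary graph, $P_G$ is a product of forms $x(U)$. This also follows from our argument. By Lemmas~\ref{lm:kernel} and~\ref{lm:constant}, every complex zero of $P_G$ is a zero of $\prod_{U\neq\varnothing}x(U)$. By the Nullstellensatz and unique factorization,
\[
P_G=c\cdot x(U_1)\cdots x(U_{n-2})
\]
for some non-empty sets $U_i$ and a constant $c$. To find $c$, give the variables the weights $2,4,\dots,2^n$. The edges then have pairwise distinct weights, so the heaviest spanning tree is unique, and the heaviest monomial of $P_G$ has coefficient $1$. On the right side its coefficient is $c$, so $c=1$.

\paragraph{Other coefficients.}
Lemma~\ref{lm:exchange} depends only on which monomials occur in $P_G$. Indeed, suppose that each tree $T$ is counted with an arbitrary coefficient $\gamma_T>0$. After rescaling, $\gamma_T\geq1$ for all $T$, and the same proof works with $\lambda>\sum_T\gamma_T$. So if $G$ is not distance-hereditary, no polynomial with positive coefficients and the same monomials as $P_G$ is real stable. In particular, a stable graph with positive edge weights has a distance-hereditary underlying graph. In~\cite{PC} this is obtained by examining the forbidden subgraphs separately.

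\subsection{Further questions}

We have not reproved the full classification of stable weighted graphs from~\cite{PC}. With edge weights, even a complete graph can be unstable, and the last step of Lemma~\ref{lm:constant} no longer applies. Does that classification have a comparably short proof through harmonic functions?

\end{document}
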